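\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Lip}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\bP}{\overline\Phi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Exact Rates and Sharp Deviations\\ in the Almost Sure Central Limit Theorem\\ for Expanding Maps of the Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chazottes and Collet proved that the almost sure central limit theorem for expanding maps of the interval holds in the Kantorovich distance at rate $(\log\log n)^{1/2}(\log n)^{-1/3}$. We show that the exact upper envelope is $2\sigma(2\log\log\log n/\log n)^{1/2}$, and we characterize the upper functions by an integral test. We then find the limit law of the distance, and an asymptotic equivalent of its tail at all moderate and large deviation scales. We also obtain an equivalent of the probability bounded in the theorem of Chazottes and Collet. The main point is that the Kantorovich distance has the same tail, up to a factor $1+o(1)$, as the absolute value of the barycentre of the empirical measure.
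\end{abstract}

\section{Introduction and results}

Given real random variables $X_1,X_2,\dots$, put
\[
S_k=\sum_{j=1}^kX_j,\qquad D_n=\sum_{k=1}^n\frac1k,\qquad
\mathcal E_n=\frac1{D_n}\sum_{k=1}^n\frac1k\,\delta_{S_k/\sqrt k}.
\]
If the $X_j$ are i.i.d., centred and of variance $\sigma^2$, then with probability one $\mathcal E_n$ converges weakly to $\mathcal N(0,\sigma^2)$. This is the almost sure central limit theorem \cite{Br,Sc,LP}. We study the error in the Kantorovich distance,
\[
\kappa_n=\sup_{g\in\Lip}\int g\,d\big(\mathcal E_n-\mathcal N(0,\sigma^2)\big),
\]
where $\Lip$ is the set of $1$-Lipschitz functions vanishing at $0$.

Our main example is the one treated by Chazottes and Collet \cite{CC}. By an \emph{expanding map} we mean a topologically mixing map $f$ of $[0,1]$ with finitely many monotone branches, each $C^2$ up to its endpoints, such that $\inf|(f^m)'|>1$ for some $m$. The probability $\PP$ is the absolutely continuous invariant measure $\mu$, and $X_j=u\circ f^j$ with $\int u\,d\mu=0$. One assumes that $\sigma^2=\lim \EE S_n^2/n$ is positive. For Lipschitz $u$, the main theorem of \cite{CC} states that
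\begin{equation}\label{old}
\PP\Big(\sup_{j>n}\frac{(\log j)^{1/3}\kappa_j}{\sqrt{\log\log j}}>1\Big)\le Ce^{-C_0(\log n)^{1/3}} .
\end{equation}

The qualitative theorem has since been extended to many other systems \cite{CCS,CG,HWD}, but we know of no improvement of \eqref{old}. More is known for independent variables. For one fixed test function, Cs\"org\H o and Horv\'ath \cite{CH} and Berkes and Horv\'ath \cite{BH} proved invariance principles at the scale $(\log n)^{-1/2}$, and Honor\'e, Menozzi and Pag\`es \cite{HMP} gave Gaussian deviation bounds. Heck \cite{He} and March and Sepp\"al\"ainen \cite{MS} proved large deviation principles, which give logarithmic asymptotics. For the ordinary empirical measure of a mixing sequence, Dedecker and Merlev\`ede \cite{DM} proved a law of the iterated logarithm in the Kantorovich distance.

We work under two hypotheses. The first makes sense for any random sequence $(S_k)$.

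\medskip\noindent{\bf (A)} On a possibly enlarged probability space there is a standard Brownian motion $B$ such that, for some $\sigma>0$ and $a>1/2$,
\[
S_k-\sigma B_k=O\big(\sqrt k\,(\log k)^{-a}\big)\quad\text{almost surely.}
\]

\noindent{\bf (H)} The sequence $(X_j)$ is stationary and, for every finite real sequence $(c_j)$,
\begin{equation}\label{H1}
\EE\, e^{\sum c_jX_j}\le e^{C\sum c_j^2}.
\end{equation}
There are random variables $(\xi_j)_{j\in\mathbb Z}$ and $\rho<1$ such that, with $\G_k^l=\sigma(\xi_j:k\le j\le l)$ and $\beta$ the coefficient of absolute regularity,
\begin{equation}\label{H2}
\beta(\G_{-\infty}^k,\G_{k+q}^\infty)\le C\rho^q,\qquad
\EE\big|X_k-\EE(X_k|\G_{k-q}^{k+q})\big|\le C\rho^q\qquad(k,q\ge1).
\end{equation}
Finally, $\sigma^2=\lim\EE S_n^2/n>0$.

\medskip
We show in Appendix \ref{appB} that (H) implies (A), and that \emph{both hold for every expanding map and every centred observable of bounded variation with $\sigma>0$}. Thus all our results apply in the setting of \eqref{old}.

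\begin{theorem}\label{t1}
Assume {\rm(A)}, and let $\psi$ be positive, continuous and nondecreasing. Then
\[
\PP\Big(\kappa_n>\frac{2\sigma\,\psi(\log n)}{\sqrt{\log n}}\ \text{ for infinitely many }n\Big)
\]
equals $0$ if $I(\psi)=\int^\infty\psi(t)e^{-\psi(t)^2/2}\,dt/t$ is finite, and equals $1$ otherwise. In particular, almost surely,
\[
\limsup_{n\to\infty}\sqrt{\frac{\log n}{2\log\log\log n}}\;\kappa_n=2\sigma .
\]
\end{theorem}

We next describe the distribution of $\kappa_n$. Let $\gamma$ be the standard Gaussian measure, $\phi$ its density, $\Phi$ its distribution function, and $\bP=1-\Phi$. Let $U$ be the stationary Ornstein--Uhlenbeck process with covariance $e^{-|t-s|/2}$. Let $G$ be a measurable centred Gaussian process with
\[
\EE\, G(x)G(y)=2\int_0^\infty\Cov(\one_{U_0>x},\one_{U_t>y})\,dt .
\]

\begin{theorem}\label{t2}
Assume {\rm(H)}.

{\rm(a)} $\sqrt{D_n}\,\kappa_n$ converges in law to $\sigma\int_\RR|G(x)|\,dx$.

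{\rm(b)} For every real $t$ the limit
\[
\Psi(t)=\lim_{n\to\infty}\EE\exp\Big(\frac{t}{4\sigma^2}\sum_{k=1}^n\frac{S_k}{k^{3/2}}-\frac{t^2D_n}{8\sigma^2}\Big)
\]
exists. The function $\Psi$ is positive and continuous, and $\Psi(0)=1$.

{\rm(c)} For every bounded sequence $(t_n)$ with $t_n\sqrt{D_n}\to\infty$,
\[
\PP(\kappa_n>t_n)\sim\big(\Psi(t_n)+\Psi(-t_n)\big)\;\bP\Big(\frac{t_n\sqrt{D_n}}{2\sigma}\Big).
\]
\end{theorem}

For fixed $t>0$, the probability $\PP(\kappa_n>t)$ is therefore equivalent to a positive constant times $n^{-t^2/(8\sigma^2)}(\log n)^{-1/2}$. Our last theorem gives the exact form of \eqref{old}.

\begin{theorem}\label{t3}
Assume {\rm(H)}. Let $a_n=(\log n)^{-\alpha}(\log\log n)^\nu$, with $0<\alpha<1/2$ and $\nu\in\RR$. Then
\[
\PP\Big(\sup_{j>n}\frac{\kappa_j}{a_j}>1\Big)\sim\frac{4-4\alpha}{1-2\alpha}\;\bP\Big(\frac{a_n\sqrt{\log n}}{2\sigma}\Big).
\]
In particular, the left side of \eqref{old} is equivalent to $8\,\bP\big((\log n)^{1/6}\sqrt{\log\log n}/(2\sigma)\big)$.
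\end{theorem}

\noindent{\bf Remarks.}

\noindent 1. Hypothesis (H) includes nondegenerate centred i.i.d.\ subgaussian sequences. To our knowledge, the integral test, Theorem \ref{t2}(c) and Theorem \ref{t3} are new in that case too. The divergent half of the test uses only the test function $g(x)=x$ and is essentially classical.

\noindent 2. Hypothesis (A) is much weaker than the usual almost sure invariance principle. It holds, for instance, for centred H\"older observables with $\sigma>0$ on Young towers whose return time has a moment of order $p>2$ \cite{MN}.

\noindent 3. One cannot allow $a=1/2$ in (A). For $S_k=B_k+\sqrt{k/\log(k+1)}$, the second term shifts the barycentre of $\mathcal E_n$ by $(2+o(1))/\sqrt{\log n}$. The lower bound in Section \ref{s3} then shows that the test fails for $\psi(t)=\sqrt{2\log\log t}+1/2$.

\noindent 4. We do not treat $t_n\to\infty$ in Theorem \ref{t2}. Some restriction is necessary, since $\kappa_n=O(\sqrt n/\log n)$ for a bounded observable.

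\medskip
Section \ref{s2} contains the central estimate, which concerns the process $U$. The passage to $U$ by a logarithmic change of time goes back to \cite{Br}. Theorem \ref{t1} is proved in Section \ref{s3}. Theorems \ref{t2} and \ref{t3} are proved in Section \ref{s4}, using a coupling that remains accurate after conditioning on a rare event. Section \ref{s5} gives an application to entropy. The appendices contain the exponential estimates and the construction of the coupling.

The letters $c,C$ denote positive constants that may change from line to line. We write $|\cdot|_1$ for the $L^1$ norm with respect to Lebesgue measure, and $\|\cdot\|_p$ for the norm of $L^p(\PP)$.

\section{Sharp deviations for the Ornstein--Uhlenbeck process}\label{s2}

For a locally integrable path $v:[0,\infty)\to\RR$, define
\[
Y_T^v(x)=\int_0^T\big(\one_{v_t>x}-\bP(x)\big)dt,\qquad K_T(v)=|Y_T^v|_1,\qquad M_T(v)=\int_0^Tv_t\,dt .
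\]
Fubini's theorem gives $\int g'Y_T^v=\int_0^T(g(v_t)-\gamma(g))\,dt$ for $g\in\Lip$, and also
\begin{equation}\label{basic}
|Y_T^v-Y_T^w|_1\le\int_0^T|v_t-w_t|\,dt,\qquad K_T(v)\ge|M_T(v)|,\qquad K_T(v)-M_T(v)=2\int (Y^v_T)_- .
\end{equation}
Put $V_t=S_k/(\sigma\sqrt k)$ for $D_{k-1}\le t<D_k$, with $D_0=0$. Then
\[
D_n\kappa_n=\sigma K_{D_n}(V).
\]

Given a Brownian motion $B$, we realize $U$ as $U_t=e^{-(t-\gamma_0)/2}B(e^{t-\gamma_0})$, where $\gamma_0$ is Euler's constant. Note that $|e^{t-\gamma_0}-k|\le1$ for $D_{k-1}\le t<D_k$. We have $dU=-\frac12U\,dt+dW$ for a Brownian motion $W$. When the path is $U$, we simply write $Y_T$, $K_T$, $M_T$. Direct computation gives
\begin{gather*}
M_T=2W_T+2(U_0-U_T),\qquad s_T^2:=\Var M_T=4T-8+8e^{-T/2},\\
q_T(t):=\Cov(U_t,M_T)=4-2e^{-t/2}-2e^{-(T-t)/2}\ge1\qquad(0\le t\le T,\ T\ge2).
\end{gather*}

The spectral gap of $U$ gives $\Var Y_T(x)\le4T\Phi(x)\bP(x)$, so $\EE K_T\le C\sqrt T$. Since the covariance of $U$ is positive, $\Var\int_0^T\epsilon(t)U_t\,dt\le s_T^2$ for every function $\epsilon$ with $|\epsilon|\le1$. By \eqref{basic}, both $K_T$ and $K_T^*=\max_{t\le T}K_t$ are therefore $s_T$-Lipschitz in the Cameron--Martin norm. Gaussian concentration \cite{Le} and dyadic chaining give $\EE K_T^*\le C\sum_{i\ge0}(i+1)\sqrt{2^{-i}T}$. A second use of concentration yields
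\begin{equation}\label{conc}
\EE\,e^{\theta K_T^*}\le\exp\big(C\theta\sqrt T+2\theta^2T\big)\qquad(\theta,T>0).
\end{equation}
The factor $e^{C\theta\sqrt T}$ is too large for our purpose. For $K_T$, the next lemma replaces it by $2$.

\begin{lemma}\label{laplace}
Fix $\lambda_0$. If $0<\lambda\le\lambda_0$ and $\lambda^2T\to\infty$, then
$\EE\,e^{\lambda K_T}\le(2+o(1))\,e^{\lambda^2s_T^2/2}$.
\end{lemma}

\begin{proof}
Let $d\QQ=e^{\lambda M_T-\lambda^2s_T^2/2}d\PP$. Under $\QQ$, the path $U$ on $[0,T]$ is distributed as $U+\lambda q_T$ is under $\PP$. Put $d(x)=\Phi(x)-\Phi(x-\lambda)$, so that $d(x)\ge\lambda\phi(|x|+\lambda_0)$. We claim that, for some $c_1=c_1(\lambda_0)>0$,
\begin{equation}\label{point}
\EE_\QQ\, e^{-\theta Y_T(x)}\le e^{-\theta Td(x)/2}\qquad\text{for }0\le\theta\le c_1\lambda(1+x^2).
\end{equation}
Set $y=x-\lambda$. Since $q_T\ge1$, the left side is at most $e^{-\theta Td(x)}\EE e^{-\theta Y_T(y)}$. Apply Lemma \ref{FK}(i) to $-\theta\one_{(y,\infty)}$ if $y\ge0$, and to $\theta\one_{(-\infty,y]}$ if $y<0$. This is allowed for small $c_1$, because $1+x^2\le C(1+y^2)$. We obtain
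\[
\log\EE e^{-\theta Y_T(y)}\le\frac{28\,T\theta^2\,\bP(|y|)}{1+y^2}\le Cc_1\theta T\lambda\bP(|y|).
\]
It remains to see that $d(x)\ge c\lambda\bP(|y|)$. We use $\phi\ge\bP/2$ on $[0,\infty)$. For $y\ge0$ it gives $d(x)\ge(1-e^{-\lambda/2})\bP(y)$. For $y<0$ it gives $d(x)\ge\lambda e^{-\lambda_0^2/2}\phi(y)\ge c\lambda\bP(|y|)$. This proves \eqref{point} for $c_1$ small.

Let $b=4/c_1$. Write $K_T-M_T=2\int(Y_T)_-=N_1+N_2$, where $N_1$ is the contribution of $|x|\le b$. Apply Jensen's inequality with the probability density $w(x)=b/(2x^2)$ on $|x|>b$. Since $2\lambda/w(x)=c_1\lambda x^2$ and $e^{z_-}\le1+e^{-z}$, \eqref{point} gives
\[
\EE_\QQ\, e^{\lambda N_2}\le1+\int_{|x|>b}w(x)\exp\big(-\tfrac12c_1\lambda x^2Td(x)\big)dx=1+o(1),
\]
by dominated convergence. Next use \eqref{point} with $\theta=c_1\lambda$, together with $z_-\le e^{-z}$. This gives $\EE_\QQ(\lambda N_1)\le Ce^{-2\delta\lambda^2T}$, where $\delta=c_1\phi(b+\lambda_0)/4$. Hence, for every $\eps>0$,
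\[
\EE_\QQ\big[e^{\lambda(K_T-M_T)};\,K_T-M_T\le\delta\lambda T\big]
\le e^\eps\,\EE_\QQ e^{\lambda N_2}+e^{\delta\lambda^2T}\QQ(\lambda N_1>\eps)\le e^\eps+o(1).
\]
By the symmetry $U\mapsto-U$, the event $\{K_T-|M_T|\le\delta\lambda T\}$ contributes at most $(2+o(1))e^{\lambda^2s_T^2/2}$ to $\EE e^{\lambda K_T}$. By Lemma \ref{local}, its complement contributes at most $Ce^{(2-c)\lambda^2T}$, which is negligible.
\end{proof}

We now pass from the Laplace transform to the tail. For the supremum of one fixed Gaussian process, the relation between the two was studied by Lifshits \cite{Lif}, and Talagrand \cite{Ta} characterized when the tail is that of a single variable. Here $K_T$ is a supremum of nonlinear functionals, and it changes with $T$. We shall use the elementary bound
\begin{equation}\label{mills}
\bP(x-u)\le\bP(x)\,e^{(x+1)u}\qquad(x,u\ge0).
\end{equation}

\begin{proposition}\label{tail}
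Fix $r_0$, let $T\ge2$ and $s_T\le r\le r_0T$, and put $\lambda=r/s_T^2$.

{\rm(a)} If $r/s_T\to\infty$, then $\PP(K_T>r)\sim\PP(|M_T|>r)=2\bP(r/s_T)$. Equivalently,
\[
\PP(K_T>r\ge|M_T|)=o\big(\bP(r/s_T)\big).
\]

{\rm(b)} For all $y\ge0$, $\PP(K_T>r-y)\le C\,\bP(r/s_T)\,e^{2\lambda y}$, with $C=C(r_0)$.
\end{proposition}

\begin{proof}
(a) Write $s=s_T$ and $x=r/s$, and define $z$ by $\PP(K_T>r)=\bP(z)$. Then $z\le x$ and $z\to\infty$. The Gaussian isoperimetric inequality \cite{Le} gives
\[
\PP(K_T>r-su)\ge\bP(z-u)\qquad(u\ge0).
\]
Taking $u=z$ shows that $s(x-z)\le2\EE K_T$, so $x-z\le C$. The inequality also says that $K_T$ stochastically dominates $r+s\min(N-z,0)$, where $N$ is standard normal. Therefore, with $\theta=(x-\sqrt x)/s$,
\[
\EE e^{\theta K_T}\ge e^{\theta s(x-z)}\,e^{\theta^2s^2/2}\,\Phi(z-\theta s).
\]
The last factor tends to $1$. Lemma \ref{laplace} now gives $x(x-z)\le\log2+o(1)$, and \eqref{mills} gives $\bP(z)\le(2+o(1))\bP(x)$. The converse bound follows from $K_T\ge|M_T|$.

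(b) The ratio $\PP(K_T>r')/\bP(r'/s_T)$ is bounded over $T\ge2$ and $r'\le r_0T$. Indeed, if it tended to infinity along a sequence, then $r'/s_T\to\infty$ along that sequence, contradicting (a). Now apply \eqref{mills}.
\end{proof}

Call a $\sigma$-field $\F$ a \emph{past at time $\tau$} if $(U_t)_{0\le t\le\tau}$ is $\F$-measurable and the increments of $W$ after $\tau$ are independent of $\F$. We consider measurable functionals $\Gamma$ of the path such that, for some $\varpi,\theta>0$,
\begin{equation}\label{Gam}
\Gamma(v)\le\Gamma(w)+|v-w|_1\quad\text{for all }v,w,\qquad
\PP(\Gamma(U)>-y)\le\varpi e^{\theta y}\quad\text{for all }y\ge0 .
\end{equation}
Put $\Xi_\tau=\int_0^\tau|U_t|\,dt+2|U_\tau|+2\tau+4$. Gaussian concentration gives $\EE e^{p\Xi_\tau}\le e^{C_p(1+\tau)}$ for every $p>0$.

\begin{lemma}\label{cond}
If \eqref{Gam} holds and $\F$ is a past at time $\tau$, then for every $\F$-measurable $y\ge0$,
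\[
\PP(\Gamma(U)>-y\,|\,\F)\le2\varpi\, e^{\theta(y+\Xi_\tau)}.
\]
\end{lemma}

\begin{proof}
Let $U'_t=\one_{t>\tau}\big(U_t-e^{-(t-\tau)/2}U_\tau\big)$. This path is independent of $\F$. The variable $|U-U'|_1=\Xi_\tau-2\tau-4$ is $\F$-measurable, and is at most $2\tau+4$ with probability at least $1/2$. Hence, for deterministic $u\ge0$,
\[
\PP(\Gamma(U')>-u)\le2\,\PP(\Gamma(U)>-u-2\tau-4)\le2\varpi e^{\theta(u+2\tau+4)}.
\]
Apply this, conditionally on $\F$, with $u=y+|U-U'|_1$.
\end{proof}

\begin{lemma}\label{maxi}
In the setting of Proposition \ref{tail}, let $L\ge1$, $y\ge0$ and $A\in\sigma(U_t:t\ge T)$. Then
\[
\PP\Big(A,\ \max_{T\le t\le T+L\lambda^{-2}}K_t>r-y\Big)\le C_L\,\bP(r/s_T)\,e^{2\lambda y}\,\PP(A)^{1/2}.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{cond} with $\tau=0$ and $\Gamma=K_T-r$. Reversing time on $[0,T]$ preserves $K_T$ and the law of $U$. By the Markov property we get
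\[
\PP(K_T>r-u\,|\,U_t,\ t\ge T)\le C\,\bP(r/s_T)\,e^{2\lambda(u+2|U_T|)} .
\]
Take $u=y+\max_{T\le t\le T+L\lambda^{-2}}|Y_t-Y_T|_1$. This maximum depends only on $(U_t)_{t\ge T}$ and is distributed as $K^*_{L\lambda^{-2}}$. Conclude with the Cauchy--Schwarz inequality and \eqref{conc}.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s3}

We first show that if $I(\psi)<\infty$ and $\psi(t)\le\log t$ for large $t$, then almost surely
\begin{equation}\label{upperU}
K_t\le2\sqrt t\,\psi(t)\quad\text{for all large }t .
\end{equation}
Here $\psi\to\infty$. Start from a large $T_0$, and put $\psi_i=\psi(T_i)$ and $T_{i+1}=T_i(1+\psi_i^{-2})$. Then $T_i\to\infty$. Lemma \ref{maxi} with $r=2\sqrt{T_i}\,\psi_i$ gives, for $i\ge1$,
\[
\PP\Big(\max_{T_i\le t\le T_{i+1}}K_t>2\sqrt{T_i}\,\psi_i\Big)\le\frac{C}{\psi_i}e^{-\psi_i^2/2}
\le C\int_{T_{i-1}}^{T_i}\psi(t)e^{-\psi(t)^2/2}\,\frac{dt}t .
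\]
The last step uses $\log(T_i/T_{i-1})\ge\psi_i^{-2}/2$ and the fact that $xe^{-x^2/2}$ decreases for $x\ge1$. The Borel--Cantelli lemma proves \eqref{upperU}.

We may assume $a<1$ in (A). Almost surely $|V_t-U_t|=O(t^{-a})$, by (A) and the usual bound on Brownian increments, and $U_t=O(\sqrt{\log t})$. By \eqref{basic}, almost surely and uniformly for $|t-\log n|\le1$,
\begin{equation}\label{compare}
\frac{\sqrt{\log n}}{2\sigma}\,\kappa_n=\frac{K_t}{2\sqrt t}+o\Big(\frac1{\log t}\Big),\qquad
\frac{K_t}{2\sqrt t}\ge\frac{W_t}{\sqrt t}-o\Big(\frac1{\log t}\Big).
\end{equation}

Now let $\psi$ be as in the theorem. We may suppose $\psi\to\infty$, since a bounded $\psi$ can be replaced by $\sqrt{\log\log t}$. Put $\tilde\psi=\min(\psi,\log)$ and $\psi_\pm=\tilde\psi\pm1/\tilde\psi$. These functions are eventually nondecreasing, and $I(\psi_\pm)$ is finite exactly when $I(\psi)$ is.

If $I(\psi)<\infty$, apply \eqref{upperU} to $\psi_-$ and use \eqref{compare}.

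If $I(\psi)=\infty$, Kolmogorov's test for Brownian motion \cite{IM} gives arbitrarily large $t$ with $W_t>\sqrt t\,\psi_+(t)$. For $n=\lfloor e^t\rfloor$, \eqref{compare} yields $\sqrt{\log n}\,\kappa_n/(2\sigma)>\tilde\psi(\log n)$. By the convergent case, the left side is eventually at most $\log\log n$. Hence $\tilde\psi(\log n)=\psi(\log n)$ for all large such $n$, which proves the test. The last assertion follows by taking $\psi=\sqrt{(2\pm\eps)\log\log t}$. \qed

\section{Proofs of Theorems \ref{t2} and \ref{t3}}\label{s4}

We use the coupling of Lemma \ref{coupling}. It provides times $\tau_j=O(j)$, increasing $\sigma$-fields $\F_j$ with $\F_j$ a past at time $\tau_j$, and $\F_j$-measurable paths $R_j$ vanishing after $\tau_j$. They satisfy $R_0=0$ and
\begin{equation}\label{coup}
\big\|\,|V-U-R_j|_1\big\|_p\le Cp^{2/3}e^{-cj}\qquad(p\ge1,\ j\ge0).
\end{equation}
Put $\Delta_j=|R_j-R_{j-1}|_1$ and $\Delta=\sum_{j\ge1}\Delta_j$. Then $|V-U-R_J|_1\le\sum_{j>J}\Delta_j$ and $\|\Delta_j\|_p\le Cp^{2/3}e^{-cj}$. In particular, $\Delta$ has exponential moments of all orders. Taking $p=j^2$ gives $\PP(\Delta_j>j^{-2})\le Ce^{-j^2}$.

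\begin{lemma}\label{transfer}
For each $\theta$ there are numbers $\eps_J\to0$ and $\eps'_L\to0$ such that every $\Gamma$ satisfying \eqref{Gam} obeys
\begin{gather}
\PP\big(\Gamma(U+R_J)>\tfrac1J\big)-\eps_J\varpi\le\PP(\Gamma(V)>0)\le\PP\big(\Gamma(U+R_J)>-\tfrac1J\big)+\eps_J\varpi,\label{tr1}\\
\PP(\Gamma(U)>L)-\eps'_L\varpi\le\PP(\Gamma(V)>0)\le\PP(\Gamma(U)>-L)+\eps'_L\varpi.\label{tr2}
\end{gather}
\end{lemma}

\begin{proof}
The event $E=\{\Gamma(U)>-\Delta\}$ contains $\{\Gamma(V)>0\}$, $\{\Gamma(U+R_J)>1/J\}$ and $\{\Gamma(U)>L\}$. Call $j$ bad if $\Delta_j>j^{-2}$, and let $\Omega_J$ be the event that no $j>J$ is bad. Almost surely there are finitely many bad indices. If $j$ is the last one, then $\Delta\le\Delta_1+\dots+\Delta_j+1$, and this bound is $\F_j$-measurable. Lemma \ref{cond} and the Cauchy--Schwarz inequality give
\[
\PP(E\setminus\Omega_J)\le2\varpi\sum_{j>J}\EE\big[e^{\theta(\Delta+1+\Xi_{\tau_j})};\,\Delta_j>j^{-2}\big]
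\le C\varpi\sum_{j>J}e^{Cj-j^2/2}=:\eps_J\varpi .
\]
On $\Omega_J$ we have $|V-U-R_J|_1\le1/J$, which proves \eqref{tr1}. In the same way,
\[
\PP(E,\ \Delta>L)\le\eps_J\varpi+2\varpi\,\EE\big[e^{\theta(\Delta+1+\Xi_{\tau_J})};\,\Delta>L-1\big].
\]
Choosing first $J$ and then $L$ large proves \eqref{tr2}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t2}(a).}
Since $|K_T(V)-K_T|\le\Delta$, it suffices to show that $Y_T/\sqrt T$ converges in law to $G$ in $L^1(\RR)$. We have $\Var G(x)\le4\Phi(x)\bP(x)$, so $G\in L^1$ almost surely. Let $\Pi_m$ be the finite rank operators of Lemma \ref{rank}. The central limit theorem for bounded additive functionals of $U$ shows that $\Pi_mY_T/\sqrt T$ converges in law to $\Pi_mG$. Moreover $\Pi_mG\to G$ in $L^1$. Finally, Lemma \ref{rank} with $\theta=m/(160\sqrt T)$ gives $\EE|Y_T-\Pi_mY_T|_1\le C\sqrt T/m$ for $T\ge1$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{t2}(b).}
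Let $|\lambda|\le\lambda_0$ and $d\QQ_T=e^{\lambda M_T-\lambda^2s_T^2/2}d\PP$. The variable $\zeta_{j,T}=\EE(M_T|\F_j)$ equals $M_T$ if $T\le\tau_j$. Otherwise
\[
\zeta_{j,T}=M_{\tau_j}+2\big(1-e^{-(T-\tau_j)/2}\big)U_{\tau_j}.
\]
It is Gaussian with variance $O(j)$, and $M_T-\zeta_{j,T}$ is independent of $\F_j$. So the density of $\QQ_T$ on $\F_j$ is $\exp(\lambda\zeta_{j,T}-\frac{\lambda^2}2\Var\zeta_{j,T})$, whose $L^2$ norm is at most $e^{Cj}$. Consequently, uniformly in $T$ and $\lambda$,
\begin{equation}\label{underQ}
\|\Delta_j\|_{L^p(\QQ_T)}\le\|\Delta_j\|_{L^{p+j}(\QQ_T)}\le C\|\Delta_j\|_{2(p+j)}\le Cp^{2/3}e^{-cj}.
\end{equation}
Put $\zeta_J=M_{\tau_J}+2U_{\tau_J}$. As $T\to\infty$, the expectation $\EE_{\QQ_T}e^{\lambda\int R_J}$ tends to
\[
\Theta_J(\lambda)=\EE\exp\Big(\lambda\int R_J+\lambda\zeta_J-\frac{\lambda^2}2\Var\zeta_J\Big),
\]
which is continuous in $\lambda$. For $T\ge\tau_J$,
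\[
\big|e^{\lambda\int_0^T(V-U)}-e^{\lambda\int R_J}\big|\le\lambda_0e^{\lambda_0\Delta}\sum_{j>J}\Delta_j .
\]
By \eqref{underQ}, the $\QQ_T$-expectation of the right side is $O(e^{-cJ})$. Thus $\Theta_J$ converges locally uniformly to
\[
\Theta(\lambda)=\lim_{T\to\infty}\EE_{\QQ_T}e^{\lambda\int_0^T(V-U)}=\lim_{T\to\infty}\EE\, e^{\lambda M_T(V)-\lambda^2s_T^2/2}.
\]
This limit is positive by Jensen's inequality and \eqref{underQ}. Since $s_T^2=4T-8+o(1)$, we obtain $\Psi(4\sigma\lambda)=e^{-4\lambda^2}\Theta(\lambda)$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{t2}(c).}
Put $T=D_n$, $r=t_nT/\sigma$ and $\varpi=\bP(r/s_T)$. Passing to a subsequence, we may assume that $r/s_T^2\to\lambda\ge0$, that is, $t_n\to4\sigma\lambda$. Then $\varpi\sim e^{-4\lambda^2}\bP(t_n\sqrt T/(2\sigma))$, so we must prove
\begin{equation}\label{goal}
\PP(K_T(V)>r)/\varpi\longrightarrow\Theta(\lambda)+\Theta(-\lambda).
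\end{equation}
For fixed real $y$ we have $\bP((r-y)/s_T)\sim e^{\lambda y}\varpi$. By Proposition \ref{tail}(b), $\Gamma=K_T-r$ satisfies \eqref{Gam} with $C\varpi$ in place of $\varpi$, and with $\theta$ independent of $n$. If $\lambda=0$, then \eqref{goal} follows from \eqref{tr2} and Proposition \ref{tail}(a).

Let $\lambda>0$. Fix $J$, and put $\tilde U=U+R_J$. It suffices to prove that
\begin{equation}\label{goalJ}
\PP(K_T(\tilde U)>r)/\varpi\longrightarrow\Theta_J(\lambda)+\Theta_J(-\lambda)
\end{equation}
whenever $r/s_T^2\to\lambda$. Indeed, we can then apply \eqref{goalJ} to $r\pm1/J$ and let $J\to\infty$ in \eqref{tr1}.

Given $\F_J$, the variable $M_T(\tilde U)$ is Gaussian, with mean $\int R_J+\zeta_{J,T}$ and variance $s_T^2-\Var\zeta_{J,T}$. Hence, almost surely,
\[
\frac{\PP(\pm M_T(\tilde U)>r-y\,|\,\F_J)}{\varpi}\longrightarrow
\exp\Big(\lambda y\pm\lambda\Big(\int R_J+\zeta_J\Big)-\frac{\lambda^2}2\Var\zeta_J\Big).
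\]
By Lemma \ref{cond}, these ratios, and the corresponding one for $K_T(\tilde U)$, are dominated by the integrable variable $Ce^{\theta(|y|+\Delta+\Xi_{\tau_J})}$. Therefore
\[
\PP(|M_T(\tilde U)|>r-y)/\varpi\longrightarrow e^{\lambda y}\big(\Theta_J(\lambda)+\Theta_J(-\lambda)\big).
\]
So \eqref{goalJ} will follow once we show that, for every $\eps>0$,
\begin{equation}\label{gap}
\PP\big(K_T(\tilde U)>r,\ K_T(\tilde U)-|M_T(\tilde U)|>3\eps\big)=o(\varpi).
\end{equation}

For large $L$, the parts of this event where $|R_J|_1>L$ or $K_T>r+L$ contribute an arbitrarily small multiple of $\varpi$. This follows from the domination above and from Proposition \ref{tail}(a), respectively. On the remaining part, $r-L<K_T\le r+L$. Apply Proposition \ref{tail}(a) at the finitely many levels $r-L+i\eps\le r+L$, $i\ge0$. Outside an event of probability $o(\varpi)$, we get $|M_T|>r-L$ and $K_T-|M_T|\le\eps$. We treat the case $M_T>r-L$. The other sign is handled by reflecting both paths.

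For $T\ge\tau_J$, the function $H=|Y_T^{\tilde U}-Y_T|$ does not depend on $T$ and is $\F_J$-measurable. It satisfies $H\le\tau_J$ and $|H|_1\le\Delta$. By \eqref{basic},
\[
K_T(\tilde U)-M_T(\tilde U)\le\eps+2\int H(x)\one_{Y_T(x)\le\tau_J}\,dx .
\]
By Markov's inequality, it remains to prove that
\begin{equation}\label{last}
\int\frac1\varpi\,\EE\big[H(x);\ Y_T(x)\le\tau_J,\ M_T>r-L\big]\,dx\longrightarrow0 .
\end{equation}
Lemma \ref{cond} bounds the integrand by $C_L\EE[H(x)e^{\theta\Xi_{\tau_J}}]$, which is integrable in $x$. Now fix $x$. Given $M_T=u>r-L$, the path $U$ on $[0,T]$ has the unconditional law of $U+(u-M_T)q_T/s_T^2$. For large $T$, the latter path lies above $U+\lambda/2$ on the event $\{M_T\le r/4\}$, whose probability tends to one. By the ergodic theorem,
\[
Y_T^{U+\lambda/2}(x)/T\longrightarrow\Phi(x)-\Phi(x-\lambda/2)>0.
\]
So $\PP(Y_T(x)\le\tau_J\,|\,M_T>r-L)\to0$. Since $H\le\tau_J$, the integrand in \eqref{last} tends to zero. Dominated convergence proves \eqref{last}, and hence \eqref{gap}. \qed

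\medskip
\noindent{\bf Proof of Theorem \ref{t3}.}
Let $b(t)=t^{1-\alpha}(\log t)^\nu/\sigma$, $x(t)=b(t)/s_t$ and $\lambda(t)=b(t)/s_t^2$. As $t\to\infty$,
\begin{equation}\label{reg}
\lambda(t)\to0,\qquad\lambda(t)^{-2}=o(t),\qquad b'(t)\sim4(1-\alpha)\lambda(t),\qquad x(t)x'(t)\sim(2-4\alpha)\lambda(t)^2 .
\end{equation}
Put $T=D_{n+1}$, $\lambda=\lambda(T)$ and $\varpi=\bP(x(T))$. Then $\varpi\sim\bP(a_n\sqrt{\log n}/(2\sigma))$. The event in the theorem is $\{\Gamma(V)>0\}$, where
\[
\Gamma(v)=\sup_{j>n}\big(K_{D_j}(v)-D_ja_j/\sigma\big),\qquad D_ja_j/\sigma=b(D_j)+o(1).
\]

Define $T_0=T$ and $T_{i+1}=T_i+\lambda(T_i)^{-2}$. By \eqref{reg}, $\bP(x(T_i))\le e^{-ci}\varpi$ for large $n$. Lemma \ref{maxi} gives, for $y\ge0$,
\begin{equation}\label{blocks}
\PP\Big(\max_{T_i\le t\le T_{i+1}}K_t>b(T_i)-y\Big)\le C\varpi\,e^{-ci}e^{y}.
\end{equation}
Summing over $i$ shows that $\Gamma$ satisfies \eqref{Gam} with $\theta=1$ and $C\varpi$ in place of $\varpi$. By \eqref{tr2}, it is enough to show that $\PP(\Gamma(U)>-y)/\varpi\to(4-4\alpha)/(1-2\alpha)$ for each fixed real $y$.

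Fix integers $L,m\ge1$ and $\eps>0$. For $0\le i\le Lm$, let $t_i$ be the largest $D_j$ not exceeding $T+i/(m\lambda^2)$. Put
\[
p(h)=\PP\big(K_{t_i}>b(t_i)+h/\lambda\ \text{ for some }i\big).
\]
By \eqref{blocks}, the times after $T+L\lambda^{-2}$ contribute at most $C_ye^{-cL}\varpi$ to $\PP(\Gamma(U)>-y)$. Let $A$ be the event that $|Y_t-Y_{t_i}|_1>\eps/\lambda$ for some $i<Lm$ and some $t\in[t_i,t_{i+1}]$. Taking $\theta=\lambda\sqrt m$ in \eqref{conc} gives $\PP(A)\le CLm\,e^{-\eps\sqrt m}$. Lemma \ref{maxi} then shows that, for large $n$,
\begin{equation}\label{grid}
p(\eps)\le\PP(\Gamma(U)>-y)\le p(-2\eps)+\varpi\big(C_ye^{-cL}+C_L\sqrt m\,e^{-\eps\sqrt m/2}\big).
\end{equation}

We now compute $p(h)$. By Proposition \ref{tail}(a), replacing each $K_{t_i}$ by $|M_{t_i}|$ changes it by $o(\varpi)$. Crossings with both signs would require $|M_{t_i}-M_{t_k}|>b(T)$ for some $i,k$. This has probability $o(\varpi)$, because these differences have variance $o(T)$.

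For the positive sign, Gaussian regression gives $M_{t_i}=(1+O(1/T))M_T+\eta_i$, where the Gaussian vector $(\eta_i)$ is independent of $M_T$. Moreover $(\lambda\eta_i)$ converges in law to $(2W_{i/m})$. By \eqref{reg}, a positive crossing is the event $M_T>b(T)-Z_n/\lambda$, where
\[
Z_n=\max_i\big((1+o(1))\lambda\eta_i-4(1-\alpha)i/m-h+o(1)\big)
\]
and the error terms are deterministic. Its probability is $\EE\,\bP(x(T)-Z_n/x(T))$. As $x\to\infty$, the ratio $\bP(x-z/x)/\bP(x)$ tends to $e^z$ locally uniformly in $z$, and it is at most $e^{2z_+}$ by \eqref{mills}. Hence
\[
\frac{p(h)}\varpi\longrightarrow2e^{-h}\,\EE\exp\max_{0\le i\le Lm}\big(2W_{i/m}-4(1-\alpha)i/m\big).
\]
The variable $Z=\sup_{t\ge0}(2W_t-4(1-\alpha)t)$ is exponential with parameter $2-2\alpha>1$. In \eqref{grid}, let $n\to\infty$, then $m\to\infty$, and finally $\eps\to0$ and $L\to\infty$. The resulting limit is $2\EE e^Z=(4-4\alpha)/(1-2\alpha)$. \qed

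\section{Application to entropy estimation}\label{s5}

Let $f$ be an expanding map with $\log|f'|$ Lipschitz, and let $h_\mu$ be its entropy. Take $u=\log|f'|-h_\mu$ and assume $\sigma>0$. Let $\mathcal P_k(x)$ be the $k$-cylinder containing $x$, and let $r_k(x)$ be the first return time of $x$ to it. By \cite[Section 4]{CC}, each of the sequences
\[
-\log\mu(\mathcal P_k(x))-kh_\mu\qquad\text{and}\qquad\log r_k(x)-kh_\mu
\]
differs from $S_k(x)$ by $O(\log k)$ almost surely. Both therefore satisfy (A), and Theorem \ref{t1} holds with either of them in place of $S_k$. This gives the exact rate in the two entropy theorems of \cite{CC}, where convergence was proved without a rate.

\appendix
\section{Appendix: Exponential estimates for occupation times}\label{appA}

For a measurable $F$ of at most linear growth, put $\bar F=F-\gamma(F)$ and $Z_T(F)=\int_0^T\bar F(U_t)\,dt$. We use the Feynman--Kac bound \cite{Wu}
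\[
\EE\,e^{Z_T(F)}\le e^{T\Lambda(F)},\qquad
\Lambda(F)=\sup\Big\{\gamma(\bar F\chi^2)-\tfrac12\gamma(\chi'^2):\ \chi\in C_c^\infty,\ \gamma(\chi^2)=1\Big\}.
\]
The inequality $\Lambda(\lambda g)\le2\lambda^2$ for $g\in\Lip$ is the Gaussian transportation-information inequality; see \cite{GLWY}. Part (iii) below is a strict form of it. Let $\|F\|_*=\sup_x|F(x)|/(1+x^2)$, and let $\Lip_\eta$ be the set of $g\in\Lip$ with $\|g-\mathrm{id}\|_*\ge\eta$ and $\|g+\mathrm{id}\|_*\ge\eta$.

\begin{lemma}\label{FK}
{\rm(i)} If $\|F\|_*\le1/40$, then $\Lambda(F)\le28\,\gamma\big(F^2/(1+x^2)\big)$.

{\rm(ii)} $\Lambda(F)\le5|F|_1^2$.

{\rm(iii)} Given $\eta,\lambda_0>0$, there is $c_0\in(0,1)$ such that $\Lambda(\lambda g)\le(2-c_0)\lambda^2$ for all $g\in\Lip_\eta$ and $0<\lambda\le\lambda_0$.
\end{lemma}

\begin{proof}
Write $I=\gamma(\chi'^2)$ and $\chi_0=\chi-\gamma(\chi)$. Integration by parts gives $\gamma(x^2\chi^2)=\gamma(\chi^2)+2\gamma(x\chi\chi')$. Hence
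\begin{equation}\label{hardy}
\gamma(x^2\chi^2)\le2\gamma(\chi^2)+4I,
\end{equation}
and the same holds for $\chi_0$. With the Poincar\'e inequality $\gamma(\chi_0^2)\le I$, this gives $\gamma((1+x^2)\chi_0^2)\le7I$. Under the assumption of (i), it follows that
\[
\gamma(\bar F\chi^2)=2\gamma(\chi)\gamma(F\chi_0)+\gamma(\bar F\chi_0^2)
\le2\sqrt{7I\,\gamma\big(F^2/(1+x^2)\big)}+I/4 .
\]
Subtracting $I/2$ and maximizing over $I$ proves (i).

Let $H_F(y)=\phi(y)^{-1}\int_y^\infty\bar F\,d\gamma$, which is the solution of Stein's equation up to sign. Then
\begin{equation}\label{stein}
\gamma(\bar F\chi^2)-I/2=2\gamma(H_F\chi\chi')-I/2\le2\sqrt{I\,\gamma(H_F^2\chi^2)}-I/2\le2\gamma(H_F^2\chi^2).
\end{equation}
For $y\ge0$ we have $|H_F(y)|\le|F|_1+|\gamma(F)|\,\bP(y)/\phi(y)\le\frac32|F|_1$. By symmetry the same bound holds for $y<0$. This proves (ii).

For $g\in\Lip$,
\[
H_g(y)=\int\frac{\Phi(x\wedge y)\bP(x\vee y)}{\phi(y)}\,g'(x)\,dx .
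\]
The kernel is positive, and its integral is $H_{\mathrm{id}}(y)=1$. Thus $|H_g|\le1$, and the inequality is strict everywhere unless $g=\pm\mathrm{id}$. Take $F=\lambda g$ with $g\in\Lip_\eta$. If $I>16\lambda^2$, the left side of \eqref{stein} is negative. Otherwise, by \eqref{hardy}, the measure $\chi^2\gamma$ gives mass at least $1/2$ to a compact interval depending only on $\lambda_0$. The set $\Lip_\eta$ is compact for $\|\cdot\|_*$, and $(g,y)\mapsto H_g(y)$ is continuous. So $H_g^2\le1-c_0$ on that interval, uniformly over $\Lip_\eta$. Now \eqref{stein} gives (iii).
\end{proof}

For an integer $m\ge1$, divide $[-m,m]$ into cells of length $m^{-2}$. Let $\Pi_m$ replace a function by its mean on each cell, and by $0$ outside $[-m,m]$.

\begin{lemma}\label{rank}
For $0\le\theta\le m/160$, we have $\EE\exp(\theta|Y_T-\Pi_mY_T|_1)\le2\exp(C\theta^2T/m^2)$, where $C$ is an absolute constant.
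\end{lemma}

\begin{proof}
We have $(Y_T-\Pi_mY_T)(x)=Z_T(F_x)$ for the following functions $F_x$. For $|x|\le m$, $F_x$ is bounded by one and supported in the cell of $x$. For $x>m$, $F_x=\one_{(x,\infty)}$. For $x<-m$, $F_x=-\one_{(-\infty,x]}$.

Let $w$ be the probability density equal to $1/(4m)$ on $[-m,m]$ and to $m/(4x^2)$ elsewhere. By Jensen's inequality, it suffices to show that $\Lambda(\pm\theta F_x/w(x))\le C\theta^2/m^2$ for all $x$. For $|x|\le m$ this is Lemma \ref{FK}(ii). For $|x|>m$, Lemma \ref{FK}(i) applies and gives the bound $C\theta^2x^2\bP(|x|)/m^2$.
\end{proof}

\begin{lemma}\label{local}
Given $\delta,\lambda_0>0$, there are $c,C>0$ such that, for $0<\lambda\le\lambda_0$ and $T>0$,
\[
\EE\big[e^{\lambda K_T};\ K_T-|M_T|>\delta\lambda T\big]\le Ce^{(2-c)\lambda^2T}.
\]
\end{lemma}

\begin{proof}
By \eqref{conc}, $\EE e^{2\lambda K_T}\le Ce^{9\lambda^2T}$. By the Cauchy--Schwarz inequality, an event of probability $O(e^{-9\lambda^2T})$ therefore contributes $O(1)$ and may be discarded.

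First choose $\eta$. If $g\in\Lip\setminus\Lip_\eta$, then $\|g\mp\mathrm{id}\|_*<\eta$ for one choice of sign. For $\eta$ small in terms of $\delta$ and $\lambda_0$, Lemma \ref{FK}(i) gives $\Lambda(20\lambda(g\mp\mathrm{id})/\delta)\le\lambda^2$. Hence
\begin{equation}\label{bad1}
\PP\big(Z_T(g)>|M_T|+\delta\lambda T/2\big)\le e^{-9\lambda^2T}.
\end{equation}
Next take $c_0$ from Lemma \ref{FK}(iii), and put $\eps=\min(c_0,\delta)/2$. For $m$ large enough, Lemma \ref{rank} with $\theta=10\lambda/\eps$ gives
\begin{equation}\label{bad2}
\PP\big(|Y_T-\Pi_mY_T|_1>\eps\lambda T\big)\le2e^{-9\lambda^2T}.
\end{equation}

Let $\Lip^m$ be the finite set of $g\in\Lip$ whose derivative is $1$ or $-1$ on each cell and $0$ outside $[-m,m]$. Then $|\Pi_mY_T|_1=\max_{g\in\Lip^m}Z_T(g)$. Discard the event in \eqref{bad2}, and the events in \eqref{bad1} for $g\in\Lip^m\setminus\Lip_\eta$. On what remains, $K_T\le Z_T(g)+\eps\lambda T$ for some $g\in\Lip^m$. If also $K_T-|M_T|>\delta\lambda T$, this $g$ must lie in $\Lip_\eta$. The remaining contribution is thus at most $\mathrm{Card}(\Lip^m)\,e^{(2-c_0+\eps)\lambda^2T}$.
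\end{proof}

\section{Appendix: Adapted strong approximation}\label{appB}

\begin{lemma}
Let $f$ be an expanding map, and let $u$ be a centred function of bounded variation with $\sigma>0$. Then $X_j=u\circ f^j$ satisfies {\rm(H)}.
\end{lemma}

\begin{proof}
We use three classical facts. The transfer operator has a spectral gap on functions of bounded variation \cite{HK}. The invariant density is bounded above and away from zero (\cite{Liv}; see also \cite[Section 1]{CC}). Finally, if $\xi_j$ is the index of the branch containing $f^jx$, then $(\xi_j)_{j\ge0}$ is absolutely regular with exponentially decreasing coefficients \cite{HK,Ry}. We take $\xi_j$ constant for $j<0$.

The third fact is the first half of \eqref{H2}. The expectation in the second half is at most the variation of $u$ times the largest measure of a $q$-cylinder, and so is exponentially small.

For \eqref{H1}, let $P$ be the transfer operator with respect to $\mu$. The first two facts give $\|P^ku\|_\infty\le C\rho^k$. Let $\mathcal B_i$ be the preimage of the Borel $\sigma$-field under $f^i$. Then $\EE(X_j|\mathcal B_i)$ equals $X_j$ for $i\le j$, and equals $(P^{i-j}u)\circ f^i$ for $i\ge j$. So $\sum c_jX_j$ is a sum of reversed martingale differences $d_i$ with $\|d_i\|_\infty\le C\sum_{j\le i}|c_j|\rho^{i-j}$. Young's inequality gives $\sum\|d_i\|_\infty^2\le C\sum c_j^2$, and the Azuma--Hoeffding inequality concludes.
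\end{proof}

The coupling is built by the usual blocking method, with attention to measurability. We need two known results. In each, the new variables can be taken to be functions of the given data and of one additional independent uniform variable.

\smallskip\noindent\emph{Berbee's lemma} (see \cite[Chapter 5]{Rio}). Given a $\sigma$-field $\mathcal H$ and a real random variable $\eta$, there is $\eta^*$ with the law of $\eta$, independent of $\mathcal H$, such that $\PP(\eta\ne\eta^*)\le\beta(\mathcal H,\sigma(\eta))$.

\smallskip\noindent\emph{Sakhanenko's theorem} \cite{Sa}, in a special case. Let $z_1,\dots,z_m$ be independent and centred, with $\EE z_i^2\ge1/A$ and $\EE e^{|z_i|}\le A$. Then there are independent centred Gaussian variables $z_i'$ with the same variances such that $\EE\exp\big(c\max_l|\sum_{i\le l}(z_i-z'_i)|\big)\le Cm$. The constants $c,C$ depend only on $A$.

\begin{lemma}\label{coupling}
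Assume {\rm(H)}. Put $n_j=16^j$ and $\tau_j=\gamma_0+\log n_j$. On an enlarged space there is a Brownian motion $B$ whose increments after $n_j$ are independent of $\F_j=\G_{-\infty}^{n_j}\vee\sigma(B_s:s\le n_j)$ for every $j$, and such that
\begin{equation}\label{asip}
\|S_k-\sigma B_k\|_p\le Cp^{3/2}k^{2/5}\qquad(k,p\ge1).
\end{equation}
In particular {\rm(A)} holds, and $\F_j$ is a past at time $\tau_j$. Moreover \eqref{coup} holds with $R_0=0$ and
\[
R_j(t)=\big(\EE(V_t|\G_{-\infty}^{n_j})-U_t\big)\one_{t\le\tau_j}\qquad(j\ge1).
\]
\end{lemma}

\begin{proof}
By \eqref{H1}, the $X_j$ are centred and $\|S_{k+l}-S_k\|_p\le C\sqrt{pl}$. The inequality $\EE|Z|^p\le(\EE|Z|)^{1/2}(\EE|Z|^{2p-1})^{1/2}$ and \eqref{H2} give
\begin{equation}\label{approx}
\|X_k-\EE(X_k|\mathcal H)\|_p\le C\sqrt p\,\rho^{d/(2p)}\qquad\text{whenever }\mathcal H\supset\G_{k-d}^{k+d}.
\end{equation}
Together with the covariance inequality for mixing sequences \cite[Chapter 1]{Rio}, this shows that correlations decay exponentially. Thus $\EE S_l^2=\sigma^2l+O(1)$.

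Fix a large $j_0$. On $[0,n_{j_0}]$, take $B$ independent of everything else. For $j>j_0$, put $q=2^{j-1}$ and $\ell=q^3$, so that $n_{j-1}=q^4$. Cut $(n_{j-1},n_j]$ into $15q$ blocks $(k_{i-1},k_i]$ of length $\ell$, and set
\[
\Sigma_i=S_{k_i}-S_{k_{i-1}},\qquad\eta_i=\EE\big(\Sigma_i\,|\,\G_{k_{i-1}+q}^{k_i}\big).
\]
Use \eqref{H1} for the first $q$ terms of the block and \eqref{approx} for the others. This gives $\|\Sigma_i-\eta_i\|_p\le Cp^{3/2}\sqrt q$. In particular $\|\eta_i\|_2=\sigma\sqrt\ell+O(\sqrt q)$. By Jensen's inequality, the variables $\eta_i/\sqrt\ell$ are uniformly subgaussian.

Apply Berbee's lemma successively to the $\eta_i$. At step $i$, take for $\mathcal H$ the $\sigma$-field generated by $\G_{-\infty}^{k_{i-1}}$ and all auxiliary variables used so far. Those variables are independent of $(\xi_k)$, so they do not affect the coefficient $\beta$. We obtain independent variables $\eta_i^*$, jointly independent of $\G_{-\infty}^{n_{j-1}}$ and of the auxiliary variables from earlier stages. They satisfy
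\[
\|\eta_i-\eta_i^*\|_p\le C\sqrt{p\ell}\,\rho^{q/(2p)}\le Cp^{3/2}\sqrt q .
\]
Sakhanenko's theorem, applied to $\eta_i^*/\sqrt\ell$, gives independent centred Gaussian variables $N_i$ with $\|N_i\|_2=\|\eta_i\|_2$ and
\[
\Big\|\max_l\Big|\sum_{i\le l}(\eta_i^*-N_i)\Big|\,\Big\|_p\le C\sqrt\ell\,(p+j).
\]
Define $B_{k_i}-B_{k_{i-1}}=\sqrt\ell\,N_i/\|N_i\|_2$, and interpolate with independent Brownian bridges. Then $\|N_i-\sigma(B_{k_i}-B_{k_{i-1}})\|_p\le C\sqrt{pq}$. The new piece of $B$ depends only on $(\eta_i^*)$ and on fresh auxiliary variables. This proves the independence assertion.

Adding the errors over at most $15q$ complete blocks and one incomplete block gives, for $n_{j-1}<k\le n_j$,
\[
\|S_k-S_{n_{j-1}}-\sigma(B_k-B_{n_{j-1}})\|_p\le Cp^{3/2}j\,q^{3/2}=Cp^{3/2}j\,n_{j-1}^{3/8}.
\]
Summing over $j$ proves \eqref{asip}. Hypothesis (A) follows from the Borel--Cantelli lemma.

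It remains to prove \eqref{coup}. By \eqref{H1} and \eqref{asip},
\[
\|V_t-U_t\|_p\le C\min\big(p^{1/2},\,p^{3/2}e^{-t/10}\big)\le Cp^{2/3}e^{-t/60}.
\]
This settles the case $j=0$, and the contribution of $t>\tau_j$ when $j\ge1$. Since $\tau_j<D_{n_j}$, the contribution of $t\le\tau_j$ is at most
\[
\frac1\sigma\sum_{k\le n_j}k^{-3/2}\big\|S_k-\EE(S_k|\G_{-\infty}^{n_j})\big\|_p .
\]
By \eqref{H1}, this is at most $Cjp^{1/2}$. By \eqref{approx} and Chebyshev's sum inequality, it is also at most
\[
C\sqrt p\sum_{i\le n_j}i^{-1/2}\rho^{(n_j-i)/(2p)}\le Cp^{3/2}n_j^{-1/2}.
\]
The geometric mean of these two bounds, with weights $5/6$ and $1/6$, is at most $Cp^{2/3}e^{-cj}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BH} I. Berkes, L. Horv\'ath, Almost sure invariance principles for logarithmic averages, Studia Sci. Math. Hungar. 33 (1997).
\bibitem{Br} G. Brosamler, An almost everywhere central limit theorem, Math. Proc. Cambridge Philos. Soc. 104 (1988).
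\bibitem{CC} J.-R. Chazottes, P. Collet, Almost-sure central limit theorems and the Erd\H os--R\'enyi law for expanding maps of the interval, Ergodic Theory Dynam. Systems 25 (2005); arXiv:math/0210286.
\bibitem{CCS} J.-R. Chazottes, P. Collet, B. Schmitt, Statistical consequences of the Devroye inequality for processes. Applications to a class of non-uniformly hyperbolic dynamical systems, Nonlinearity 18 (2005).
\bibitem{CG} J.-R. Chazottes, S. Gou\"ezel, On almost-sure versions of classical limit theorems for dynamical systems, Probab. Theory Related Fields 138 (2007).
\bibitem{CH} M. Cs\"org\H o, L. Horv\'ath, Invariance principles for logarithmic averages, Math. Proc. Cambridge Philos. Soc. 112 (1992).
\bibitem{DM} J. Dedecker, F. Merlev\`ede, Almost sure invariance principle for the Kantorovich distance between the empirical and the marginal distributions of strong mixing sequences, arXiv:2301.05512.
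\bibitem{GLWY} A. Guillin, C. L\'eonard, L. Wu, N. Yao, Transportation-information inequalities for Markov processes, Probab. Theory Related Fields 144 (2009).
\bibitem{He} M. Heck, The principle of large deviations for the almost everywhere central limit theorem, Stochastic Process. Appl. 76 (1998).
\bibitem{HK} F. Hofbauer, G. Keller, Ergodic properties of invariant measures for piecewise monotonic transformations, Math. Z. 180 (1982).
\bibitem{HMP} I. Honor\'e, S. Menozzi, G. Pag\`es, Non-asymptotic Gaussian estimates for the recursive approximation of the invariant distribution of a diffusion, arXiv:1605.08525.
\bibitem{HWD} Z. Hu, W. Wang, L. Dong, Strong approximations in the almost sure central limit theorem and limit behavior of the center of mass, arXiv:2407.03659.
\bibitem{IM} K. It\^o, H. P. McKean, Diffusion Processes and their Sample Paths, Springer, 1965.
\bibitem{LP} M. Lacey, W. Philipp, A note on the almost sure central limit theorem, Statist. Probab. Lett. 9 (1990).
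\bibitem{Le} M. Ledoux, Isoperimetry and Gaussian analysis, in Lecture Notes in Math. 1648, Springer, 1996.
\bibitem{Lif} M. Lifshits, Tail probabilities of Gaussian suprema and Laplace transform, Ann. Inst. H. Poincar\'e Probab. Statist. 30 (1994).
\bibitem{Liv} C. Liverani, Decay of correlations for piecewise expanding maps, J. Statist. Phys. 78 (1995).
\bibitem{MS} P. March, T. Sepp\"al\"ainen, Large deviations from the almost everywhere central limit theorem, J. Theoret. Probab. 10 (1997).
\bibitem{MN} I. Melbourne, M. Nicol, Almost sure invariance principle for nonuniformly hyperbolic systems, Comm. Math. Phys. 260 (2005).
\bibitem{Rio} E. Rio, Asymptotic Theory of Weakly Dependent Random Processes, Springer, 2017.
\bibitem{Ry} M. Rychlik, Bounded variation and invariant measures, Studia Math. 76 (1983).
\bibitem{Sa} A. I. Sakhanenko, Rate of convergence in the invariance principle for variables with exponential moments that are not identically distributed, Trudy Inst. Mat. (Novosibirsk) 3 (1984).
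\bibitem{Sc} P. Schatte, On strong versions of the central limit theorem, Math. Nachr. 137 (1988).
\bibitem{Ta} M. Talagrand, Small tails for the supremum of a Gaussian process, Ann. Inst. H. Poincar\'e Probab. Statist. 24 (1988).
\bibitem{Wu} L. Wu, A deviation inequality for non-reversible Markov processes, Ann. Inst. H. Poincar\'e Probab. Statist. 36 (2000).
\end{thebibliography}

\end{document}
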